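\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\A}{\mathcal A}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\II}{\mathbb I}
\newcommand{\kk}{\Bbbk}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}

\title[A short proof of Borcherds--Bozec categorification]{A short proof of the categorification theorem\\ for quantum Borcherds--Bozec algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kang, Kim and Tong proved that an integral form of the negative half of any quantum Borcherds--Bozec algebra is the Grothendieck group of a Khovanov--Lauda--Rouquier algebra. We give a short elementary proof. In both algebras, an element whose weight contains too many copies of a real vertex $i$ is right divisible by the generator at $i$. This fact gives the Serre relations in the Grothendieck group and, together with the square of the antipode, it gives injectivity. The proof uses no Serre complexes, bilinear forms or characters of Khovanov--Lauda--Rouquier modules, and it does not assume the quantum Gabber--Kac theorem.
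\end{abstract}

\maketitle

\section{The theorem}

\subsection*{The quantum group}
Let $I$ be a finite set and $(a_{ij})$ an integer matrix with $a_{ii}\in\{2,0,-2,\dots\}$ and $a_{ij}\le0$ for $i\ne j$. Suppose that $i\cdot j=r_ia_{ij}$ is symmetric for some positive integers $r_i$, and extend this form to $\Z[I]$. Write $I=I^+\sqcup I^0\sqcup I^-$ according to the sign of $a_{ii}$. Vertices in $I^+$ are called real, and the others imaginary. Put $\A=\Z[q,q^{-1}]$, $q_i=q^{r_i}$ and $[n]_i=(q_i^n-q_i^{-n})/(q_i-q_i^{-1})$.

The $\Q(q)$-algebra $U$ has generators $F_{i\ell}$ of weight $|F_{i\ell}|=\ell i$. Here $\ell\geq1$ is arbitrary for imaginary $i$. For real $i$ there is only $F_i=F_{i1}$, and we put $F_i^{(n)}=F_i^n/[n]_i!$. The relations are
\begin{align}
\sum_{r+s=1-\ell a_{ij}}(-1)^sF_i^{(r)}F_{j\ell}F_i^{(s)}&=0 &&(i\in I^+,\ j\ne i),\tag{S}\\
F_{i\ell}F_{jk}&=F_{jk}F_{i\ell}&&(a_{ij}=0).\tag{C}
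\end{align}
All bialgebras are twisted, meaning that the tensor square is multiplied by the rule
\[
(x\otimes y)(x'\otimes y')=q^{-|y|\cdot|x'|}xx'\otimes yy'.
\]
The coproduct of $U$ is $\rho(F_{i\ell})=\sum_{m+n=\ell}q^{-mn(i\cdot i)/2}F_{im}\otimes F_{in}$, where $F_{i0}=1$. An element $x$ is \emph{primitive} if $\rho(x)=x\otimes1+1\otimes x$.

For $i\in I^-$ the theorem is stated in terms of Bozec's generators $b_{i\ell}\in U_{\ell i}$ \cite{B1,B2}. We use only that $b_{i\ell}$ is primitive and that $b_{i\ell}-F_{i\ell}$ is a noncommutative polynomial in the $F_{ik}$ with $k<\ell$. Let ${}_\A U$ be the $\A$-subalgebra generated by the $F_i^{(n)}$ ($i$ real) and the $F_{i\ell}$ ($i$ imaginary). Define ${}_\A U_1$ in the same way, with $b_{i\ell}$ in place of $F_{i\ell}$ for $i\in I^-$.

\subsection*{The Khovanov--Lauda--Rouquier algebras}
Take the alphabet $\II=I^+\sqcup I^0\sqcup(I^-\times\Z_{>0})$, with weights $|i|=i$ and $|(i,\ell)|=\ell i$. For letters $a,b$, with $a$ lying over the vertex $i$, put $d_{ab}=-|a|\cdot|b|/r_i$ and
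\[
Q_{ab}(u,v)=\begin{cases}
0& a=b\in I^+,\\
1& |a|\cdot|b|=0,\\
(u^{d_{aa}/2}+v^{d_{aa}/2})^2& a=b,\ |a|\cdot|a|<0,\\
u^{d_{ab}}+v^{d_{ba}}&\text{otherwise.}
\end{cases}
\]
Let $\kk$ be an algebraically closed field of characteristic zero, and let $\nu\in\N[\II]$ consist of $N$ letters. The $\kk$-algebra $R(\nu)$ is generated by $x_1,\dots,x_N$, by $\tau_1,\dots,\tau_{N-1}$, and by orthogonal idempotents $1_w$ with sum $1$, indexed by the words $w$ of content $\nu$. The $x_k$ commute with each other and with the $1_w$. We have $\tau_k1_w=1_{s_kw}\tau_k$, where $s_k=(k,k+1)$, and $\tau_k\tau_l=\tau_l\tau_k$ for $|k-l|>1$. For a polynomial $g$ in the $x$'s put $\partial_kg=(g-s_kg)/(x_k-x_{k+1})$. With $Q=Q_{w_kw_{k+1}}$, the remaining relations are
\begin{align}
(\tau_kg-s_k(g)\tau_k)1_w&=\begin{cases}\partial_k(g)1_w& w_k=w_{k+1}\in I^+,\\0&\text{otherwise,}\end{cases}\tag{R1}\\
\tau_k^21_w&=Q(x_k,x_{k+1})1_w,\tag{R2}\\
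(\tau_k\tau_{k+1}\tau_k-\tau_{k+1}\tau_k\tau_{k+1})1_w&=\begin{cases}\frac{Q(x_k,x_{k+1})-Q(x_{k+2},x_{k+1})}{x_k-x_{k+2}}1_w& w_k=w_{k+2}\in I^+,\\0&\text{otherwise.}\end{cases}\tag{R3}
\end{align}
The grading is $\deg x_k1_w=2r_i$ for $w_k$ over $i$, and $\deg\tau_k1_w=-|w_k|\cdot|w_{k+1}|$. This is the diagram algebra of \cite{KKT}.

Let $K(\nu)$ be the Grothendieck group of finitely generated graded projective $R(\nu)$-modules, with $q$ acting by the degree shift. Induction and restriction make $K=\bigoplus_\nu K(\nu)$ a bialgebra over $\A$, graded by weight. Put $K'=\Q(q)\otimes_\A K$ and $f_a=[R(a)]$ for $a\in\II$. For $i\in I^0$ we have $R(\ell i)=\kk[x_1,\dots,x_\ell]\rtimes S_\ell$, and we put $P_{i,\ell}=R(\ell i)\epsilon_\ell$, where $\epsilon_\ell=\frac1{\ell!}\sum_{\sigma\in S_\ell}\sigma$.

\begin{theorem}[Kang--Kim--Tong \cite{KKT}]
There is a bialgebra isomorphism $\Gamma\colon U\to K'$ with
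\[
F_i\mapsto f_i\ \ (i\in I^+),\qquad F_{i\ell}\mapsto[P_{i,\ell}]\ \ (i\in I^0),\qquad b_{i\ell}\mapsto f_{(i,\ell)}\ \ (i\in I^-).
\]
It restricts to an isomorphism ${}_\A U_1\to K$. There is also an algebra automorphism $\Psi$ of $U$ that sends $b_{i\ell}$ to $F_{i\ell}$ for $i\in I^-$ and fixes the generators at the other vertices. Thus $\Psi\Gamma^{-1}\colon K\to{}_\A U$ is an isomorphism of $\A$-algebras.
\end{theorem}

\subsection*{Previous proofs}
The Kac--Moody case is due to Khovanov and Lauda \cite{KL1,KL2}; see also Rouquier \cite{R} and Brundan's exposition \cite{Br}. Borcherds algebras were treated in \cite{KOP,TW}. The only proof of the full theorem that I know is in \cite{KKT}. The sequel \cite{KKT2} applies the same framework to a subalgebra. The proof in \cite{KKT} follows Khovanov and Lauda and has three parts.
\begin{enumerate}
\item \emph{Existence of $\Gamma$} uses the explicit Serre complexes and the diagram calculus of \cite{KL2}, extended to higher order relations, and the automorphism $\Psi$ as an input.
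\item \emph{Injectivity} compares two bilinear forms and quotes the nondegeneracy of the form on $U$. This is the quantum Gabber--Kac theorem \cite{L,SV,B1}, whose usual proofs need the whole quantum group and its Casimir operator.
\item \emph{Surjectivity} uses the structure of simple modules under restriction and induction, linear independence of characters, skew Specht modules and Kostka numbers, and an ordered parametrization of all simple modules.
\end{enumerate}
In the Kac--Moody case, Lauda and Vazirani \cite[\S6]{LV} gave another proof of the Serre relations, by examining all simple modules of the relevant weights.

\subsection*{What is new}
The contribution is the proof. Parts (1) and (2) are both deduced from one divisibility statement, Lemma~\ref{heavy}. For $K$, that statement needs only the fact that a $d$-fold divided difference of $x^d$ is $\pm1$. The three kinds of vertex are handled together, and $\Psi$ comes out as a consequence. The appeal to the Gabber--Kac theorem is replaced by Lemma~\ref{prim}, a half-page argument inside $U$. Part (3) is replaced by Lemma~\ref{gen}, which works directly over $\A$.

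Several ingredients have classical sources. The induction in Lemma~\ref{gen} is the one used in \cite{L} and \cite[\S3.2]{KL1}. The skew derivations in Lemma~\ref{serre} are those of Kashiwara and Lusztig \cite{L}. The principle that integrability forces Serre relations is well known, and is used for cyclotomic quotients in \cite{KK}. Lemma~\ref{prim} plays a quadratic equation against an inequality, as in \cite{GK,SV}. Obtaining that equation from the full twist is known in the theory of Nichols algebras; compare \cite{F}.

\section{Standard facts}\label{std}

The following facts set up $K$ and are common to all proofs. Modules are graded, and $\hom$ denotes maps of degree zero.

\smallskip\noindent\textbf{Basis.}
Choose a reduced word for each $\sigma\in S_N$, and let $\tau_\sigma$ be the corresponding product. Then the elements $\tau_\sigma x_1^{m_1}\cdots x_N^{m_N}1_w$ form a basis of $R(\nu)$. The usual proofs of this and of the bialgebra property of $K$ are given in the appendix.

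\smallskip\noindent\textbf{Projective covers.}
The grading of $R(\nu)$ is bounded below, with finite-dimensional pieces. Over any such $\kk$-algebra, each simple module $L$ is finite-dimensional and has a projective cover $P_L$. A finitely generated projective $P$ is a direct sum of such covers, and $P_L$ occurs $\dim\hom(P,L)$ times; see \cite[\S2]{Kl}. In particular $K$ is free over $\A$. Since $\kk$ is algebraically closed, the simple modules over a tensor product of two such algebras are outer tensor products, and so are their covers.

\smallskip\noindent\textbf{One vertex.}
Let $K^i\subset K$ be the part with weights in $\N i$.
\begin{itemize}
\item For $i\in I^+$, \emph{$K^i$ has the basis $f_i^{(n)}=f_i^n/[n]_i!$.} Indeed, $R(ni)$ is the nil-Hecke algebra, a matrix algebra over the symmetric polynomials. Its regular module is $[n]_i!$ times its unique indecomposable projective, suitably shifted \cite[\S2]{Br}.
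\item For $i\in I^0$, \emph{$K^i$ is the polynomial ring over $\A$ in the $[P_{i,\ell}]$.} Indeed, $R(ni)$ is nonnegatively graded with degree zero part $\kk S_n$, so $K^i=\A\otimes\bigoplus_nK_0(\kk S_n)$. By Frobenius's theorem, $\bigoplus_nK_0(\kk S_n)$ is the polynomial ring over $\Z$ in the trivial representations \cite[I.2, I.7]{M}.
\item For $i\in I^-$, \emph{$K^i$ is the free associative $\A$-algebra on the $f_{(i,\ell)}$.} Indeed, all $x_k$ and $\tau_k$ have positive degree, so the classes $[R(\nu)1_w]$ form a basis.
\end{itemize}

\section{Generation}

\begin{lemma}\label{gen}
Let $L$ be a simple $R(\nu)$-module with $1_wL\ne0$ for some word $w$ ending in the letter $a$. Then
\[
[P_L]\in\sum_{n\ge1}K(\nu-na)\,K(na).
\]
Consequently, the $K^i$ generate $K$ as an $\A$-algebra.
\end{lemma}

\begin{proof}
Write $R=R(\nu)$, and let $e_m$ be the sum of the $1_w$ with $w$ ending in $a^m$. Let $n\geq1$ be maximal with $e_nL\ne0$. We use descending induction on $n$.

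Put $B=R(\nu-na)\otimes R(na)\subset e_nRe_n$. By the basis theorem, $Re_n=\sum_\sigma\tau_\sigma B$, where $\sigma$ is increasing on the first $N-n$ positions and on the last $n$. If $\sigma\ne1$, it moves position $N-n$ into the last $n$ positions, so $e_n\tau_\sigma e_n=e_n\tau_\sigma e_{n+1}$. Hence
\begin{equation}\label{corner}
e_nRe_n\subset B+Re_{n+1}R.
\end{equation}

For any idempotent $e$ and simple module $M$, the $eRe$-module $eM$ is zero or simple. If it is nonzero, it determines $M$ as the unique simple quotient of $Re\otimes_{eRe}eM$. Now suppose $e_{n+1}M=0$. By \eqref{corner}, $e_nM$ is zero or simple over $B$, and it is $B$-isomorphic to $e_nL$ only if $M\cong L$.

Let $P$ be the projective cover of the simple $B$-module $e_nL$. Since $\hom_R(\Ind P,M)=\hom_B(P,e_nM)$, the module $\Ind P$ is the direct sum of one copy of $P_L$ and of covers $P_M$ with $e_{n+1}M\ne0$. The induction hypothesis applies to the latter, and $[\Ind P]\in K(\nu-na)K(na)$. This proves the first assertion. The second follows by induction on $N$.
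\end{proof}

\section{Divisibility and the Serre relations}

Fix a real vertex $i$. In this section $(H,f)$ is either $(U,F_i)$ or $(K',f_i)$. In both cases the weight space $H_i$ is $\Q(q)f$. Call a weight $\beta+mi$, with $\beta\in\N[I\setminus\{i\}]$, \emph{heavy} if $m>-i\cdot\beta/r_i$.

\begin{lemma}\label{heavy}
Every element of $H$ of heavy weight lies in $Hf$.
\end{lemma}

\begin{proof}
We consider words in the generators $F_{j\ell}$ if $H=U$, writing $i$ for the letter $F_i$, and words in $\II$ if $H=K'$. By the pigeonhole principle, a word of heavy weight either ends in $i$ or contains a segment
\[
i^{d+1}b,\qquad\text{where } b\ne i\text{ and } d=-i\cdot|b|/r_i.
\]

In $U$, relation (S) rewrites this segment as a combination of segments in which $b$ stands further left. Each such step increases the sum of the positions of the letters $i$. So the process stops, with a combination of words ending in $i$.

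For $K'$, write $R=R(\nu)$ with $\nu$ of heavy weight. Let $w$ contain such a segment, and let $w'$ be obtained by replacing it with $i^dbi$. We claim that
\begin{equation}\label{move}
1_w\in R1_{w'}R.
\end{equation}
Number the positions of the segment $1,\dots,d+2$. Let $J$ be the set of polynomials $g$ with $g1_w\in R1_{w'}R$. Since $\tau_{d+1}^21_w=\tau_{d+1}1_{w'}\tau_{d+1}$, we have $Q_{ib}(x_{d+1},x_{d+2})\in J$. For $1\le k\le d$, relations (R1) and (R2) give $\tau_kg\tau_k1_w=\partial_k(g)\tau_k1_w$ and $(x_k\tau_k-\tau_kx_{k+1})1_w=1_w$. Therefore
\[
\partial_k(g)1_w=(x_k\tau_kg\tau_k-\tau_kg\tau_kx_{k+1})1_w.
\]
As $\tau_k$ commutes with $1_w$, it follows that $\partial_kJ\subset J$. But $Q_{ib}$ is monic of degree $d$ in its first variable, so
\[
(-1)^d=\partial_1\cdots\partial_d\,Q_{ib}(x_{d+1},x_{d+2})\in J.
\]
This proves \eqref{move}.

Let $L$ be a simple $R$-module. By \eqref{move}, $1_wL\ne0$ implies $1_{w'}L\ne0$. Repeating this step, we reach a word ending in $i$. Lemma~\ref{gen} now gives $[P_L]\in\sum_{n\ge1}Kf^{(n)}\subset K'f$.
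\end{proof}

\begin{lemma}\label{serre}
\textup{(a)} If $j\ne i$, then $\sum_{r+s=1-\ell a_{ij}}(-1)^sf^{(r)}xf^{(s)}=0$ for every $x\in H_{\ell j}$.

\textup{(b)} If $x\in H$ is a nonzero primitive element of weight $\beta\ne i$, then $i\cdot\beta\le0$.
\end{lemma}

\begin{proof}
Let $\delta(x)\otimes f$ and $f\otimes\delta'(x)$ be the components of $\rho(x)$ in $H\otimes H_i$ and $H_i\otimes H$. Put $u=q_i^{-2}$ and $(n)=1+u+\dots+u^{n-1}$. For homogeneous $x$ put $t=i\cdot|x|/r_i$. Since $f$ is primitive and $\rho$ is multiplicative,
\begin{align*}
\delta(xf)&=x+u\,\delta(x)f,&\delta(fx)&=q_i^{-t}x+f\delta(x),\\
\delta'(fx)&=x+uf\delta'(x),&\delta'(xf)&=q_i^{-t}x+\delta'(x)f.
\end{align*}
Define $Dx=fx-q_i^{-t}xf$. These formulas give
\begin{equation}\label{D}
D(\ker\delta)\subset\ker\delta,\qquad \delta'(Dx)=(1-u^t)x+uD\delta'(x).
\end{equation}

We first note that $\ker\delta\cap Hf=0$. Given $y\ne0$, take $n\ge1$ minimal with $\delta^ny=0$. Iterating the formula for $\delta(yf)$ gives
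\[
\delta^n(yf)=(n)\,\delta^{n-1}y+u^n(\delta^ny)f=(n)\,\delta^{n-1}y\ne0,
\]
so $\delta(yf)\neq0$. Together with \eqref{D} and Lemma~\ref{heavy}, this shows:
\begin{equation}\label{nil}
\text{if $\delta x=0$ and $|x|+mi$ is heavy, then $D^mx=0$.}
\end{equation}

(a) Here $\delta x=0$ for reasons of weight, and \eqref{nil} applies with $m=1-\ell a_{ij}=1-t$. Let $X$ and $Y$ be left and right multiplication by $f$. They commute, so the $q$-binomial theorem gives
\[
0=D^mx=\prod_{k=0}^{m-1}\bigl(X-q_i^{m-1-2k}Y\bigr)x=[m]_i!\sum_{r+s=m}(-1)^sf^{(r)}xf^{(s)}.
\]

(b) Here $\delta x=\delta'x=0$. By \eqref{nil} there is a least $m\ge1$ with $D^mx=0$. Induction on $n$ using \eqref{D} gives
\[
\delta'(D^nx)=(n)(1-u^{t+n-1})D^{n-1}x\qquad(n\geq1).
\]
Taking $n=m$ yields $t=1-m\le0$.
\end{proof}

\section{Primitive elements}

\begin{lemma}\label{prim}
The weight of a nonzero homogeneous primitive element of $U$ is a multiple of a single vertex.
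\end{lemma}

\begin{proof}
The algebra $U$ is generated by primitive elements, each supported at one vertex. Take $F_i$ for $i\in I^+$ and the $b_{i\ell}$ for $i\in I^-$. For $i\in I^0$ the twist is trivial and $\sum_{\ell\geq0}F_{i\ell}z^\ell$ is a grouplike series with commuting coefficients, so take the coefficients of its logarithm.

Write $\rho(v)=\sum v'\otimes v''$. The antipode $S$ is the weight-preserving linear map defined recursively by $S(1)=1$ and $\sum S(v')v''=0$ for $v$ of nonzero weight. For homogeneous primitive $y$, this equation applied to $yv$ reads
\[
\sum\bigl(S(yv')+q^{-|y|\cdot|v'|}S(v')y\bigr)v''=0.
\]
By induction on $|v|$ we get $S(yv)=-q^{-|y|\cdot|v|}S(v)y$. So if $y_1,\dots,y_n$ are primitive, with weights $\beta_1,\dots,\beta_n$ of sum $\beta$, then $S(y_1\cdots y_n)=(-1)^nq^{-\sum_{k<l}\beta_k\cdot\beta_l}y_n\cdots y_1$. Hence
\begin{equation}\label{twist}
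S^2(y_1\cdots y_n)=q^{-c}\,y_1\cdots y_n,\qquad c=\sum_k\beta_k\cdot(\beta-\beta_k).
\end{equation}

Suppose that $x\ne0$ is primitive and that its weight $\beta$ involves at least two vertices. We have $S^2x=x$. The monomials in the primitive generators span $U_\beta$ and are eigenvectors of $S^2$, so one of them has $c=0$. Consider the terms of $c$ for this monomial.
\begin{itemize}
\item If $\beta_k=i$ is real, then $\beta_k\cdot(\beta-\beta_k)\le-i\cdot i<0$ by Lemma~\ref{serre}(b).
\item If $\beta_k$ is a multiple of an imaginary vertex, then $\beta_k\cdot\beta_l\le0$ for every $l$.
\end{itemize}
Thus $c=0$ forces all the vertices in $\beta$ to be imaginary, and $\beta_k\cdot\beta_l=0$ for $k\ne l$. In particular $a_{ij}=0$ for any two distinct vertices in $\beta$.

Write $\beta=\alpha+\alpha'$, with $\alpha$ and $\alpha'$ nonzero and of disjoint supports. By (C) we can write $x=\sum_s y_sz_s$ with $y_s\in U_\alpha$ and $z_s\in U_{\alpha'}$. Since the supports are disjoint, the component of $\rho(x)$ in $U_\alpha\otimes U_{\alpha'}$ is $\sum_s y_s\otimes z_s$. It vanishes because $x$ is primitive. So $x=0$, a contradiction.
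\end{proof}

\section{Proof of the theorem}

\noindent\emph{Existence.}
The prescribed values determine an image in $K'_{\ell i}$ for each $F_{i\ell}$, by recursion on $\ell$ when $i\in I^-$. These images satisfy (S) by Lemma~\ref{serre}(a). They satisfy (C) for $i=j$, since $K^i$ is commutative for $i\in I^0$.

Suppose $i\ne j$ and $a_{ij}=0$. Let $T$ be the element $\tau_\sigma$ that crosses a block of strands over $i$ with a block of strands over $j$. It has degree zero, and by (R2) the reverse crossing is inverse to it. Also $T(y\otimes z)=(z\otimes y)T$ for $y,z$ in the algebras of the two blocks, because the relevant right sides of (R1) and (R3) vanish. So the two orders of induction give isomorphic modules, and $K^i$ commutes with $K^j$. Thus $\Gamma$ is a well-defined algebra homomorphism.

\smallskip\noindent\emph{Coproduct.}
Each $f_a$ is primitive. For $i\in I^0$, the module $P_{i,\ell}$ is $\kk[x_1,\dots,x_\ell]$ with the permutation action, so it restricts to $P_{i,m}\boxtimes P_{i,n}$ for $m+n=\ell$. Hence $\Gamma$ respects $\rho$ on generators, and therefore everywhere.

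\smallskip\noindent\emph{Surjectivity.}
By Section~\ref{std}, $\Gamma$ sends the generators of ${}_\A U_1$ to generators of the $\A$-algebras $K^i$. So $\Gamma({}_\A U_1)=K$ by Lemma~\ref{gen}.

\smallskip\noindent\emph{Injectivity.}
The space $U_{ni}$ is spanned by $F_i^{(n)}$, by commutative monomials in the $F_{i\ell}$, or by words in the $b_{i\ell}$, according as $i$ lies in $I^+$, $I^0$ or $I^-$. By Section~\ref{std}, $\Gamma$ sends this spanning family to a basis. So $\Gamma$ is injective on $U_{ni}$.

Suppose $\ker\Gamma\ne0$, and take a nonzero homogeneous $x\in\ker\Gamma$ of minimal weight. The element $\rho(x)-x\otimes1-1\otimes x$ is killed by $\Gamma\otimes\Gamma$, and its tensor factors have smaller weights. So it is zero, and $x$ is primitive. By Lemma~\ref{prim}, $x$ lies in some $U_{ni}$, a contradiction.

\smallskip\noindent\emph{The automorphism $\Psi$.}
Replace $F_{i\ell}$ by $b_{i\ell}$ for $i\in I^-$, and fix the other generators. This substitution clearly preserves (C), and it preserves (S) by Lemma~\ref{serre}(a) for $H=U$. The resulting endomorphism is onto and preserves the finite-dimensional weight spaces, so it is bijective. It maps ${}_\A U$ onto ${}_\A U_1$, and its inverse is $\Psi$. \qed

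\section{Complements}

Nothing in this section is needed for the theorem.

\subsection*{Further properties of $\Gamma$}
Projectives with the same class in $K$ are isomorphic. So Lemma~\ref{serre}(a) also gives the Serre isomorphisms between projective modules stated in \cite{KKT}, though not explicit maps.

Let $\psi$ be the anti-involution of $R(\nu)$ that fixes the generators. The duality $P\mapsto\operatorname{HOM}(P,R(\nu))^\psi$ commutes with induction and fixes $R(a)$ and $P_{i,\ell}$. So it corresponds under $\Gamma$ to the bar involution, which fixes the corresponding generators.

The form $([P],[P'])=\dim_q(P^\psi\otimes_{R(\nu)}P')$ is symmetric. It satisfies $(x,yz)=(\rho(x),y\otimes z)$ by associativity of tensor products. The squared norms of $f_a$ (for $a$ over $i$) and $[P_{i,\ell}]$ are $(1-q_i^2)^{-1}$ and $\prod_{k=1}^\ell(1-q_i^{2k})^{-1}$, the graded dimensions of $\kk[x]$ and $\kk[x_1,\dots,x_\ell]^{S_\ell}$. These properties, with orthogonality of distinct weights, characterize the form on $U$ used in \cite{KKT}. So $\Gamma$ is an isometry.

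\subsection*{The cyclotomic theorem for the Jordan quiver}
The application given in \cite[\S3]{KKT} also has a short proof. Let $I=I^0=\{i\}$, let $\Lambda$ be a dominant weight, and put $m=\Lambda(h_i)$ and $t=q_i^2$. The full quantum group is generated by its Cartan part and two commutative families $E_\ell$ and $F_\ell$, of weights $\pm\ell\alpha_i$. The element $\kappa=q_i^{h_i}$ is central. Put $E(z)=\sum_{\ell\ge0}E_\ell z^\ell$ and $F(w)=\sum_{\ell\geq0}F_\ell w^\ell$. The Drinfeld double relations between the generators read
\begin{equation}\label{double}
G(\kappa zw)E(z)F(w)=G(\kappa^{-1}zw)F(w)E(z),
\end{equation}
where, by Euler's identity,
\[
G(z)=\sum_{n\ge0}\frac{z^n}{(1-t)\cdots(1-t^n)}=\exp\sum_{k\ge1}\frac{z^k}{k(1-t^k)}.
\]

The cyclotomic quotient is $R^\Lambda(n)=R(ni)/(x_1^m)=C^{\otimes n}\rtimes S_n$, where $C=\kk[x]/(x^m)$. Let $W=\Q(q)\otimes_\A\bigoplus_nK_0(R^\Lambda(n))$, with the $n$th summand in weight $\Lambda-n\alpha_i$. For a projective $R^\Lambda(n)$-module $M$ put
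\[
E_\ell[M]=[(1\otimes\epsilon_\ell)M],\qquad F_\ell[M]=q_i^{-\ell m}\bigl[R^\Lambda(n+\ell)(1\otimes\epsilon_\ell)\otimes_{R^\Lambda(n)}M\bigr].
\]
The claim is that \emph{$W$ is the irreducible module of highest weight $\Lambda$.}

For $m=0$ both are one-dimensional. Let $m>0$. The projectives are the modules $C^{\otimes n}\otimes V$, with $V$ a graded $S_n$-module. So the Frobenius characteristic identifies $W$ with the ring $\Q(q)[p_1,p_2,\dots]$ generated by the power sums. The operator $F_\ell$ multiplies by $q_i^{-\ell m}$ times the $\ell$th complete symmetric function. The operator $E_\ell$ sends $V$ to $(C^{\otimes\ell}\otimes V)^{S_\ell}$, so it is adjoint to multiplication by the graded characteristic of $C^{\otimes\ell}$. A $k$-cycle has graded trace $c_k=(1-t^{km})/(1-t^k)$ on $C^{\otimes k}$, and the adjoint of $p_k$ is $k\,\partial/\partial p_k$ \cite[I.5, I.7]{M}. Therefore
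\[
E(z)=\exp\sum_{k\geq1}c_kz^k\frac{\partial}{\partial p_k},\qquad F(w)=\exp\sum_{k\geq1}q_i^{-km}\frac{p_kw^k}{k}.
\]
Since $q_i^{-km}c_k=(q_i^{-km}-q_i^{km})/(1-t^k)$, Taylor's formula gives \eqref{double} with $\kappa=q_i^m$. Every $c_k$ is nonzero, so the $E_\ell$ and $F_\ell$ generate all the operators $p_k$ and $\partial/\partial p_k$. Hence $W$ is irreducible, with highest weight vector $1$. \qed

\appendix
\section{The basis and the bialgebra structure}

These are the standard arguments of \cite[Theorem 2.5, Proposition 2.18]{KL1} and \cite{R}, written for the present algebras.

\smallskip\noindent\emph{Basis.}
Modulo products with fewer $\tau$'s, the $\tau_k$ satisfy the braid relations, square to zero, and move past polynomials. So the stated elements span.

For independence, choose nonzero polynomials $T_{ab}$ with $T_{ab}(u,v)T_{ba}(v,u)=Q_{ab}(u,v)$, for all pairs except $a=b\in I^+$. For $a\ne b$ take one factor to be $1$, and for $a=b$ take the evident square root. Let the $x_k$ act on $\bigoplus_w\kk(x_1,\dots,x_N)1_w$ by multiplication, and put
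\[
\tau_k(g1_w)=\begin{cases}\partial_k(g)1_w&w_k=w_{k+1}\in I^+,\\ s_k\bigl(T_{w_kw_{k+1}}(x_k,x_{k+1})\,g\bigr)1_{s_kw}&\text{otherwise.}\end{cases}
\]
All relations are immediate except (R3), which we check on three strands. Below, $i$ is real and $b\ne i$.
\begin{itemize}
\item If no real letter is repeated, both products multiply by the same three factors and then apply $s=(1\,3)$.
\item For $iii$, it is the braid relation for divided differences.
\item For $iib$ and $bii$, it holds because a divided difference commutes with a polynomial symmetric in its two variables.
\item For $ibi$, put $A=T_{ib}(x_1,x_2)$, $B=T_{bi}(x_2,x_1)$ and $\partial g=(g-sg)/(x_1-x_3)$. The left side sends $g$ to $B\,\partial(Ag)-s(A)\,\partial(s(B)g)=\partial(AB)g$, as required.
\end{itemize}
Now $\tau_\sigma1_w$ acts as a nonzero rational function times $\sigma$, plus terms with shorter permutations. Distinct field automorphisms are linearly independent, so the spanning set is a basis.

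\smallskip\noindent\emph{Bialgebra structure.}
Let $e$ be the unit of $R(\mu)\otimes R(\nu)\subset R(\mu+\nu)$. By the basis theorem and its image under $\psi$, both $R(\mu+\nu)e$ and $eR(\mu+\nu)$ are free over this subalgebra, with bases indexed by shuffles. So induction and restriction preserve finitely generated projectives. Their transitivity gives associativity and coassociativity.

For projectives $M,M'$ we have $\Ind(M\boxtimes M')=\bigoplus_\sigma\tau_\sigma\otimes(M\boxtimes M')$, summed over shuffles. Filter a restriction of this module by the number of strands going from the first bottom block to the second top block. A shuffle with a given such number is a fixed crossing $\pi$ of two middle blocks, followed by shuffles inside the two top blocks. When a generator acting within one of the four resulting blocks slides through $\tau_\pi$, the error terms have fewer crossings than $\pi$, and so lie lower in the filtration. Hence the layers are induced from the components of $\Res M\boxtimes\Res M'$, with the two middle factors exchanged. If these factors have weights $\alpha$ and $\alpha'$, the degree is shifted by $\deg\tau_\pi=-\alpha\cdot\alpha'$. The layers are projective, so the filtration splits. This says that $\rho([M][M'])=\rho([M])\rho([M'])$.

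\end{document}
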